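\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\fl}{\lfloor p\rfloor}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}

\title{Quantitative regularity for $p$-harmonic maps:\\ the dependence on the energy}
\author{Claude}
\date{Autonomous unpublished manuscript}

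\begin{document}
\maketitle

\begin{abstract}
Vedovato proved that the quantitative strata of a $p$-minimizing map are rectifiable and satisfy a Minkowski estimate, with a constant that depends on the energy in an unspecified way. We prove the estimate for all stationary maps, with a constant independent of the target, and we determine the order of growth of the logarithm of the best constant for every $p$ and every stratum. When $p$ is not an integer, the Minkowski content of the singular set of a minimizer with energy $\Lambda$ turns out to be bounded by a \emph{power} of $1+\Lambda$. In dimension $\fl+1$ the exponent is $1/(p-\fl)$, and it is attained by stationary maps into a sphere. The main tool is a Reifenberg-type packing theorem, proved by computing entropy along the heat flow.
\end{abstract}

\tableofcontents

\section{Introduction}
This article concerns the size of the singular set $\cS(u)$ of critical points $u:B_2\subset\R^m\to\cN$ of the $p$-energy, where $1<p<m$ and $\cN$ is a closed Riemannian manifold. We ask how large this set can be when $\int_{B_2}|\nabla u|^p\le\Lambda$. There are two main conclusions.
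\begin{enumerate}
\item If $p$ is not an integer and $u$ is minimizing, then
\begin{equation}\label{ME}\tag{ME}
\Vol\big(B_r(\cS(u)\cap B_1)\big)\le C(m,\cN,p)\,(1+\Lambda)^{A}\,r^{\fl+1},\qquad A=\frac{C(m)}{p-\fl}.
\end{equation}
If $m=\fl+1$, one can take $A=1/(p-\fl)$. The same holds for stationary maps into homogeneous targets, and in that class no exponent below $1/(p-\fl)$ is possible in any dimension.
\item The $k$-th quantitative stratum of any stationary map, with any target, is rectifiable and obeys a Minkowski estimate. The best constant is polynomial in the energy if $k>m-p-1$. If $k\le m-p-1$, its logarithm has order $\Lambda^{\max\{1,2/p\}}$.
\end{enumerate}
The earlier results are the following.
\begin{itemize}
\item $p=2$: Schoen and Uhlenbeck \cite{SU} showed that $\dim_{\cH}\cS(u)\le m-3$ for minimizers.
\item $p\in(1,\infty)$: Hardt and Lin \cite{HL} obtained the bound $m-\fl-1$.
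\item $p=2$: Cheeger and Naber \cite{CN} introduced quantitative strata and bounded the volume of the $r$-neighbourhood of the singular set by $Cr^{3-\varepsilon}$.
\item $p\in(1,\infty)$: Naber, Valtorta and Veronelli \cite{NVV} proved the bound $Cr^{\fl+1-\varepsilon}$ for minimizers and, if $p\notin\mathbb N$, for stationary maps into homogeneous targets. For $m=\fl+1$ they bounded the number of singular points by some $C(p,\Lambda,\cN)$.
\item $p=2$: Naber and Valtorta \cite{NV} removed the loss $\varepsilon$. They also proved rectifiability and volume estimates of the sharp order in $r$ for the strata of stationary maps.
\item $p\in(1,\infty)$: Vedovato \cite{Ve} proved rectifiability and the estimate $C(m,\cN,p,\Lambda,\eta)r^{m-k}$ for the strata of minimizers, hence the bound $C(m,\cN,p,\Lambda)r^{\fl+1}$ for the singular set. This is the theorem we improve.
\end{itemize}
The dependence on $\Lambda$ is not explicit in these volume estimates. The coverings of \cite{NV,Ve} lose a fixed factor each time the energy drops by a fixed amount, so they give a constant that is at least exponential in $\Lambda$. Better information is available in two special situations. A Vitali covering gives a bound that is linear in $\Lambda$ but only of order $r^p$ (see for instance \cite{St}). For sufficiently connected targets the interior energy of minimizers is universally bounded \cite[Section 6]{HL}; see also \cite{MMS}.

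We do not determine the exact exponent in \eqref{ME} when $m>\fl+1$. We expect it to be $1/(p-\fl)$ for stationary maps, but we prove this only up to the factor $C(m)$. For minimizers with $p>2$, we show that the exponent is at least $(\fl+1)/p$.

\subsection{Definitions and notation}
As in the proofs of \cite{Ve}, the domain is Euclidean. We write $B_r=B_r(0)$, and $B_r(S)$ for the $r$-neighbourhood of a set $S$. We fix $1<p<m$ and an integer $0\le k\le m-1$, and set
\[
s=m-p,\qquad \sigma=k+1-(m-p).
\]
Thus $0<\sigma<1$ exactly when $p\notin\mathbb N$ and $k=m-\fl-1$, and then $\sigma=p-\fl$. Unless stated otherwise, $C$ denotes a positive constant depending only on $m$. Rectifiable means countably rectifiable.

For $u\in W^{1,p}(B_2,\R^N)$ put
\[
E=|\nabla u|^p,\qquad W_{ij}=p\,|\nabla u|^{p-2}\langle\partial_iu,\partial_ju\rangle,\qquad W[v]=\langle Wv,v\rangle,
\]
with $W=0$ where $\nabla u=0$. Then $W\ge0$ and $\tr W=pE$. If $L$ is a subspace with orthonormal basis $(v_i)$, we write $\tr_LW=\sum W[v_i]$ and $|\nabla_Lu|^2=\sum|\partial_{v_i}u|^2$.

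\begin{definition}
The map $u$ is \textbf{inner stationary} if
\begin{equation}\label{EL}\tag{IntEL}
\int E\,\dv X-\langle W,\nabla X\rangle=0\qquad\text{for all }X\in C_c^\infty(B_2,\R^m).
\end{equation}
A map into $\cN\subset\R^N$ is \textbf{stationary $p$-harmonic} if it is weakly $p$-harmonic and inner stationary. The \textbf{singular set} $\cS(u)$ is the set of its points of discontinuity.
\end{definition}
Minimizers are stationary. By mollification, \eqref{EL} holds for Lipschitz fields with compact support. Until Section \ref{sec:sharp}, \emph{$u$ is inner stationary and $\int_{B_2}E\le\Lambda$}.

\subsection{Basic tools and references: an overview}
\paragraph{Approximating planes.} As in \cite{NV,Ve}, the energy drop at a point controls its distance from a $k$-plane. When $\sigma>0$, the drop \emph{relative} to the energy suffices, by Lemma \ref{lem:mono}(b). That lemma is a quantitative counterpart of the absence of defect measures for non-integer $p$, found in \cite{NVV}. It lets us work with the logarithm of the normalized energy.

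\paragraph{Entropy.} In place of the discrete Reifenberg theorem and the inductive coverings of \cite{NV}, we use Theorem \ref{thm:reif}. Its proof rests on two classical identities for entropy and Fisher information \cite{Vi}. The resulting covariance equation is also familiar from stochastic localization \cite{El}.

\paragraph{Growing balls.} The exact exponent for $k=0$ comes from combining the monotonicity formula with the ball construction of Sandier \cite{Sa} and Jerrard \cite{Je}. That construction was applied to $p$-harmonic maps, for a different purpose, in \cite{VV}.

\section{Preliminaries}
For $x\in B_1$ and $0<r\le1$ define
\begin{gather*}
\theta(x,r)=r^{-s}\int_{B_r(x)}E,\qquad
\vartheta(x,r)=r^{-s}\int_{B_r(x)}\Big(1-\frac{|\xi-x|^2}{r^2}\Big)E(\xi)\,d\xi,\\
Q(x,r)=r^{-s-2}\int_{B_r(x)}W(\xi)[\xi-x]\,d\xi .
\end{gather*}
The classical monotonicity formula, a consequence of \eqref{EL} alone, says that $r^{-s}\int_{B_r(x)}E$ is nondecreasing in $r$ as long as $B_r(x)\subset B_2$ (see \cite[Section 1]{NVV}). Hence $\vartheta\le\theta\le\Lambda$. Directly from the definitions, whenever both sides are defined,
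\begin{equation}\label{eq:compare}
\theta(y,R)\le C\vartheta(y,2R),\qquad \theta(y,R)\le C\vartheta(z,4R)\quad\text{if }|y-z|\le R .
\end{equation}
We measure the lack of invariance of $u$ by
\[
\Phi(x,r)=\min_{\dim L=k+1}\ r^{-s}\int_{B_r(x)}\tr_LW .
\]

\begin{lemma}[Monotonicity and non-invariance]\label{lem:mono}
For $x\in B_1$ and $0<r\le 1$:
\begin{itemize}
\item[(a)] $r\,\partial_r\vartheta(x,r)=2Q(x,r)$; in particular $\int_0^1Q(x,r)\frac{dr}r\le\Lambda/2$;
\item[(b)] $\Phi(x,r)\ge\sigma\vartheta(x,r)-\frac p2Q(x,r)$.
\end{itemize}
\end{lemma}
\begin{proof}
By scaling, take $x=0$, $r=1$, and let $\psi=(1-|\xi|^2)_+$. The field $X=\psi\xi$ in \eqref{EL} gives
\[
s\int\psi E=2\int_{B_1}\big(E|\xi|^2-W[\xi]\big).
\]
Since $\partial_r\vartheta(0,1)=-s\int\psi E+2\int_{B_1}E|\xi|^2$, this is (a).

Let $\dim L=k+1$ and let $\Pi$ be the projection onto $L^\perp$. The field $X=\psi\,\Pi\xi$ gives
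\[
\int\psi\,(\tr_LW-\sigma E)=2\int_{B_1}\big(E|\Pi\xi|^2-\langle W\xi,\Pi\xi\rangle\big).
\]
As $0\le W\le pE\,I$, we have
\[
\langle W\xi,\Pi\xi\rangle\le W[\xi]^{1/2}(pE)^{1/2}|\Pi\xi|\le E|\Pi\xi|^2+\tfrac p4W[\xi].
\]
This proves (b), because $0\le\psi\le1$.
\end{proof}

\subsection{An $\varepsilon$-regularity result}
The following known theorem is needed only for Corollary \ref{cor:sing}.

\begin{theorem}[{\cite[Corollary 2.7, Theorem 3.1]{HL}, \cite{TW}}]\label{thm:eps}
Let $u$ be a minimizer into a closed manifold $\cN$, or a stationary $p$-harmonic map into a compact homogeneous space $\cN$ with a left invariant metric. There is $\varepsilon_0(m,\cN,p)>0$ such that $u$ is continuous near $x$ whenever $\theta(x,r)<\varepsilon_0$. For minimizers, $u$ is then $C^1$ near $x$ and $r|\nabla u(x)|\le C(m,\cN,p)$.
\end{theorem}

\section{Quantitative stratifications}
We use the strata of \cite{Ve}.
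\begin{definition}
For $\eta>0$ and $0<r\le1$, the stratum $\cS^k_{\eta,r}(u)$ is the set of $x\in B_1$ such that
\[
\rho^{-s}\int_{B_\rho(x)}|\nabla_Lu|^p\ge\eta\qquad\text{for all $\rho\in[r,1]$ and all $L$ of dimension $k+1$.}
\]
We put $\cS^k_\eta(u)=\bigcap_{r>0}\cS^k_{\eta,r}(u)$. The stratum $\cS^k_{\eta,r}(u)$ is contained in
\[
\cD_{\eta,r}(u)=\{x\in B_1:\theta(x,r)\ge\eta\}.
\]
\end{definition}

\begin{lemma}\label{lem:holder}
Let $K=\Lambda/\eta$. If $x\in\cS^k_{\eta,r}(u)$ and $\rho\in[r,1]$, then $\Phi(x,\rho)\ge\Lambda K^{-\max\{1,2/p\}}$.
\end{lemma}
\begin{proof}
We have $\tr_LW=p|\nabla u|^{p-2}|\nabla_Lu|^2$. For $p\ge2$ this is at least $|\nabla_Lu|^p$. For $p<2$, H\"older's inequality gives
\[
\eta\le\Big(\rho^{-s}\int_{B_\rho(x)}\tr_LW\Big)^{p/2}\theta(x,\rho)^{1-p/2},
\]
and $\theta\le\Lambda$.
\end{proof}

\subsection{The results: precise statements}
\begin{theorem}[Singular strata]\label{thm:main}
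Let $u\in W^{1,p}(B_2,\R^N)$ be inner stationary with $\int_{B_2}|\nabla u|^p\le\Lambda$. Let $\eta>0$ and suppose $K=\Lambda/\eta\ge2$. Then for $0<r\le1$
\[
\Vol\big(B_r(\cS^k_{\eta,r}(u))\big)\le\mathcal K\,r^{m-k},
\]
where, with $C=C(m)$,
\[
\mathcal K=\begin{cases}
\exp\big(CK^{\max\{1,2/p\}}\big)&\text{if }\sigma\le0,\\
K^{C/\sigma}&\text{if }0<\sigma<1\text{ and }k\ge1,\\
C\,(2K)^{1/\sigma}&\text{if }0<\sigma<1\text{ and }k=0,\\
C\,K^{(m-k)/p}&\text{if }\sigma\ge1 .
\end{cases}
\]
If $\sigma>0$, the estimate holds for the larger set $\cD_{\eta,r}(u)$. Moreover, $\cS^k_\eta(u)$ is $k$-rectifiable. If $\sigma>0$, so is $\{x\in B_1:\lim_{\rho\to0}\theta(x,\rho)>0\}$.
\end{theorem}

\begin{theorem}[Sharpness]\label{thm:sharp}
There is $c=c(m,p)>0$ such that, for every large $K$, the constant $\mathcal K$ cannot be taken smaller than
\[
\exp\big(cK^{\max\{1,2/p\}}\big)\ \ (\sigma\le0),\qquad cK^{1/\sigma}\ \ (0<\sigma<1),\qquad cK^{(m-k)/p}\ \ (\sigma\ge1),
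\]
even for stationary $p$-harmonic maps into closed manifolds. In the first case the target depends on $K$. In the second it is the round sphere $\mathbb S^{\fl}$, and the examples satisfy $\cH^k(\cS(u)\cap B_1)\ge c\Lambda^{1/\sigma}$.
\end{theorem}

\begin{corollary}[Singular set]\label{cor:sing}
Let $p\notin\mathbb N$ and let $u$ be as in Theorem \ref{thm:eps}, with energy at most $\Lambda$. Then $\cS(u)\cap B_1$ is $(m-\fl-1)$-rectifiable and \eqref{ME} holds for $0<r\le 1$. If $m=\fl+1$, one can take $A=1/(p-\fl)$, and
\[
\#\big(\cS(u)\cap B_1\big)\le C(m,\cN,p)\,(1+\Lambda)^{1/(p-\fl)} .
\]
For minimizers and all $t>0$ we also have
\[
\Vol\big(\{|\nabla u|>t\}\cap B_1\big)\le C(m,\cN,p)(1+\Lambda)^A\,t^{-\fl-1}.
\]
\end{corollary}

For minimizers the bound cannot in general be linear.
\begin{proposition}\label{prop:min}
Let $2<p<m$, $p\notin\mathbb N$. There are a closed manifold $\cN$, a constant $c>0$, and minimizers $u_j:B_2\to\cN$ with energy at most $\Lambda_j\to\infty$ such that
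\[
\cH^{m-\fl-1}(\cS(u_j)\cap B_1)\ge c\,\Lambda_j^{(\fl+1)/p}.
\]
\end{proposition}

\section{A Reifenberg-type theorem and approximating planes}
A set is \emph{$r$-separated} if distinct points of it are at distance at least $r$.

\begin{theorem}[Packing]\label{thm:reif}
Let $0<r\le1$ and let $Y\subset B_1$ be $r$-separated. Let $\omega:Y\times[r,1]\to[0,\infty)$ be Borel, with $\int_r^1\omega(y,\tau)\frac{d\tau}\tau\le M$ for each $y\in Y$. Suppose that for every $x\in\R^m$ and $\tau\in[r,1]$ there is an affine $k$-plane $V$ such that
\begin{equation}\label{eq:reif}\tag{$k$-Reif}
\frac{\dist(y,V)^2}{\tau^2}\le\omega(y,\tau)\,\exp\Big(\frac{|x-y|^2}{4\tau^2}\Big)\qquad\text{for all }y\in Y.
\end{equation}
Then $\#Y\le e^{C(1+M)}r^{-k}$.
\end{theorem}
\begin{proof}
\emph{Step 1: the heat flow.} Let $n=\#Y\ge1$ and
\[
g_t(x)=(2\pi t)^{-m/2}e^{-|x|^2/2t},\qquad f=f_t=\frac1n\sum_{y\in Y}g_t(\cdot-y),
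\]
so that $\partial_tf=\frac12\Delta f$. Set $H(t)=-\int f\log f$ and $J(t)=\int f|\nabla\log f|^2=-\int f\Delta\log f$. Integration by parts gives the classical identities \cite{Vi}
\begin{equation}\label{eq:HJ}
H'=\tfrac12J,\qquad J'=-\int f\,|\nabla^2\log f|^2 .
\end{equation}
There are no terms at infinity, since $f$ has Gaussian decay and the derivatives of $\log f$ grow at most polynomially.

Let $t\Sigma(x)$ be the covariance matrix of the probability measure $\pi_x(y)=g_t(x-y)/(nf(x))$ on $Y$. Differentiation shows that $\nabla^2\log f=(\Sigma-I)/t$. With $T(t)=\int f\tr\Sigma$ we therefore have $tJ=m-T$, and so $0\le T\le m$. By \eqref{eq:HJ},
\begin{equation}\label{eq:ricc}
tT'=-tJ-t^2J'=T-m+\int f|\Sigma-I|^2=\int f|\Sigma|^2-T .
\end{equation}

\emph{Step 2: the $k$ largest eigenvalues.} Let $\lambda_1\ge\dots\ge\lambda_m\ge0$ be the eigenvalues of $\Sigma(x)$. Put $\beta(x)=\sum_{i>k}\lambda_i$ and $\bar\beta(t)=\int f\beta$. Then
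\[
|\Sigma|^2\ge\sum_{i\le k}(2\lambda_i-1)=2\tr\Sigma-2\beta-k .
\]
Thus \eqref{eq:ricc} gives $tT'\ge T-k-2\bar\beta$, and
\begin{equation}\label{eq:T}
\int_{r^2}^1(T-k)\frac{dt}t\le m+2\int_{r^2}^1\bar\beta\,\frac{dt}t .
\end{equation}

\emph{Step 3: the other eigenvalues.} Let $t=\tau^2$. The number $\beta(x)$ is at most the trace of $\Sigma(x)$ on any subspace of dimension $m-k$. Hence $t\beta(x)\le\sum_y\pi_x(y)\dist(y,V)^2$ for every affine $k$-plane $V$. By \eqref{eq:reif},
\[
\bar\beta(t)\le\frac1n\sum_y\omega(y,\tau)\int g_t(x-y)e^{|x-y|^2/4t}\,dx=\frac{2^{m/2}}n\sum_y\omega(y,\tau).
\]
So the right hand side of \eqref{eq:T} is at most $C(1+M)$, and
\[
H(r^2)=H(1)-\frac12\int_{r^2}^1(m-T)\frac{dt}t\le H(1)+(m-k)\log r+C(1+M).
\]
Since $Y\subset B_1$, we have $-\log f_1\le C(1+|x|^2)$, whence $H(1)\le C$. Since $Y$ is $r$-separated, $f_{r^2}\le C/(nr^m)$, whence $H(r^2)\ge\log(nr^m)-C$. These three inequalities prove the theorem.
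\end{proof}

\subsection{Approximating planes}
The next lemma is a pointwise form of the $L^2$ approximation estimates of \cite{NV,Ve}.

\begin{lemma}\label{lem:plane}
For $z\in B_1$ and $0<\rho\le1$ there is an affine $k$-plane $V(z,\rho)$ such that, for all $y\in\R^m$,
\begin{equation}\label{eq:plane0}
\Phi(z,\rho)\dist(y,V(z,\rho))^2\le m\,\rho^{-s}\int_{B_\rho(z)}W(\xi)[\xi-y]\,d\xi .
\end{equation}
In particular, if $y\in B_1$ and $|y-z|+\rho\le R\le1$, then
\begin{equation}\label{eq:plane}
\Phi(z,\rho)\dist(y,V(z,\rho))^2\le m\,R^2(R/\rho)^s\,Q(y,R).
\end{equation}
\end{lemma}
\begin{proof}
The function $q(y)=\rho^{-s}\int_{B_\rho(z)}W(\xi)[\xi-y]\,d\xi$ is a nonnegative polynomial of degree at most two. It attains its minimum at some $y_0$, and $q(y)\ge\overline W[y-y_0]$, where $\overline W=\rho^{-s}\int_{B_\rho(z)}W$. Let $a_1\le\dots\le a_m$ be the eigenvalues of $\overline W$. Let $V$ pass through $y_0$ in the directions of the first $k$ eigenvectors. Then $q(y)\ge a_{k+1}\dist(y,V)^2$, while $\Phi(z,\rho)=a_1+\dots+a_{k+1}\le ma_{k+1}$. For \eqref{eq:plane}, use $B_\rho(z)\subset B_R(y)$.
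\end{proof}

\section{Structural lemmas}\label{sec:struct}
In this section $0<\sigma<1$, $K\ge2$, $0<r\le 1$, and $Y\subset B_1$ is a finite set such that
\begin{equation}\label{eq:Y}
\vartheta(y,r)\ge\Lambda/K\qquad\text{for all }y\in Y .
\end{equation}
For $y\in Y$ and $\rho\in[r,1]$, the relative energy drop is the continuous function
\[
\alpha(y,\rho)=\rho\,\partial_\rho\log\vartheta(y,\rho)=2Q(y,\rho)/\vartheta(y,\rho).
\]

\begin{definition}
A pair $(z,\rho)\in Y\times[r,1]$ is \textbf{pinched} if
\[
\alpha(z,\rho)\le2\sigma/p\qquad\text{and}\qquad\vartheta(z,R)\le(R/\rho)\,\vartheta(z,\rho)\ \text{ for all }R\in[\rho,1].
\]
The pinched pairs form a compact set. We write $\cB_y$ for the set of $\rho\in[r,1]$ such that $(y,\rho)$ is not pinched.
\end{definition}

\begin{lemma}[Few scales are not pinched]\label{lem:bad}
For every $y\in Y$,
\[
\int_r^1\alpha(y,\rho)\frac{d\rho}\rho\le\log K,\qquad\int_{\cB_y}\frac{d\rho}\rho\le\frac C\sigma\log K .
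\]
\end{lemma}
\begin{proof}
The function $F(t)=\log\vartheta(y,e^t)$ is $C^1$ and nondecreasing on $[\log r,0]$, with total increase at most $\log K$. This is the first inequality. It also shows that $\{F'>2\sigma/p\}$ has length at most $p\log K/(2\sigma)$. The second pinching condition fails at those $t$ for which $F(t')-t'>F(t)-t$ for some $t'>t$. By the rising sun lemma, on each component of this set $F$ increases by at least the length of the component. So the set has length at most $\log K$.
\end{proof}

\begin{lemma}[Planes of pinched pairs]\label{lem:pinched}
Let $(z,\rho)$ be pinched and $V=V(z,\rho)$. Then $\dist(z,V)\le C\rho$. If $y\in Y$ and $|y-z|+\rho\le R\le1/4$, then
\[
\dist(y,V)^2\le\frac C\sigma\,R^2(R/\rho)^{s+1}\alpha(y,R).
\]
\end{lemma}
\begin{proof}
We have $Q(z,\rho)\le\sigma\vartheta(z,\rho)/p$, so Lemma \ref{lem:mono}(b) gives $\Phi(z,\rho)\ge\sigma\vartheta(z,\rho)/2$. The first claim is now \eqref{eq:plane} with $y=z$ and $R=\rho$. The second follows from \eqref{eq:plane} and
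\[
Q(y,R)=\tfrac12\alpha(y,R)\vartheta(y,R)\le C\alpha(y,R)\vartheta(z,4R)\le C\alpha(y,R)(R/\rho)\vartheta(z,\rho),
\]
where we used \eqref{eq:compare} and the second pinching condition.
\end{proof}

The last lemma deals with a point that is far from all pinched pairs. Such a point has a long run of non-pinched scales below the current one, and the length of that run controls the square of the distance. Fix $\kappa=1/(8m)$.

\begin{lemma}[Gaps]\label{lem:gap}
For each $y\in Y$ there is a Borel function $\Gamma_y\ge0$, with
\[
\int_r^1\Gamma_y(\tau)\frac{d\tau}\tau\le \frac C\sigma\log K,
\]
that has the following property. Let $\tau\in[r,1]$ and $2\le a\le b$ satisfy $\tau e^{-\kappa b^2}\ge r$, and suppose that
\begin{itemize}
\item[(i)] some pinched pair $(z,\tau)$ satisfies $|y-z|+\tau\le2b\tau$;
\item[(ii)] every pinched pair $(z,\rho)$ with $|y-z|+\rho\le a\tau/2$ has $\rho\le\tau e^{-\kappa b^2}$.
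\end{itemize}
Then $a^2\le\Gamma_y(\tau)$.
\end{lemma}
\begin{proof}
For $R>0$, let $\rho(R)$ be the largest $\rho$ among pinched pairs $(z,\rho)$ with $|y-z|+\rho\le R$. Put $\rho(R)=r$ if there is no such pair. Set
\[
G(R)=\int_{\cB_y\cap[r,\rho(R)]}\frac{d\rho}\rho,\qquad \Delta_j=G(2^{j+1})-G(2^j)\quad(j\in\Z).
\]
The function $G$ is nondecreasing, and $\sum_j\Delta_j\le C\sigma^{-1}\log K$ by Lemma \ref{lem:bad}. Define
\[
\Gamma_y(\tau)=16\sum_{j\in\Z}(2^j/\tau)^2\,\mathbf 1\big\{(2^j/\tau)^2\le6\Delta_j/\kappa\big\}.
\]
The $j$-th term of the sum has integral $3\Delta_j/\kappa$ against $d\tau/\tau$ on $(0,\infty)$. This gives the integral bound.

Now assume (i) and (ii). Then $\rho(2b\tau)\ge\tau$ and $\rho(a\tau/2)\le\tau e^{-\kappa b^2}$. Since $\tau\le a\tau/2$, condition (ii) with $z=y$ shows that $(\tau e^{-\kappa b^2},\tau]\subset\cB_y$. Therefore
\[
G(2b\tau)-G(a\tau/2)\ge\kappa b^2 .
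\]
Consider the indices $j$ with $a\tau/4<2^j\le2b\tau$. Their intervals $[2^j,2^{j+1}]$ cover $[a\tau/2,2b\tau]$, so over these indices $\sum\Delta_j\ge\kappa b^2$. Over the same indices $\sum(2^j/\tau)^2<6b^2$. Hence one of them satisfies $(2^j/\tau)^2\le6\Delta_j/\kappa$, and for it $a^2\le16(2^j/\tau)^2\le\Gamma_y(\tau)$.
\end{proof}

\section{Covering arguments}
Given $x\in\R^m$, $\tau\in[r,1]$ and a point $y$, we write
\[
D=D(y)=1+\frac{|x-y|}\tau .
\]
We let $R=2^i\tau$ be the unique number of this form in $[2D\tau,4D\tau)$. Then $i\ge1$ and $1\le4D\,2^{-i}$. To verify \eqref{eq:reif} it suffices to prove
\begin{equation}\label{eq:suff}
\dist(y,V)^2/\tau^2\le\omega(y,\tau)\,D^{m+4}e^{D^2/8},
\end{equation}
since $D^{m+4}e^{D^2/8}\le Ce^{(D-1)^2/4}$.

\subsection{The exponential bound}
\begin{proposition}\label{prop:exp}
Let $Y\subset B_1$ be $r$-separated, with $\Phi(y,\rho)\ge\lambda>0$ for all $y\in Y$ and $\rho\in[r,1]$. Then $\#Y\le e^{C(1+\Lambda/\lambda)}r^{-k}$.
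\end{proposition}
\begin{proof}
Given $x$ and $\tau$, let $z$ be a point of $Y$ nearest to $x$, and take $V=V(z,\tau)$. For $y\in Y$ we have $|y-z|+\tau\le2D\tau\le R$. If $R\le1$, then \eqref{eq:plane} gives
\[
\dist(y,V)^2/\tau^2\le C\lambda^{-1}D^{s+2}Q(y,R)\le C\lambda^{-1}D^{s+3}\,2^{-i}Q(y,2^i\tau).
\]
If $R>1$, then $4D\tau>1$, and \eqref{eq:plane0} together with $\theta(z,\tau)\le\Lambda$ gives
\[
\dist(y,V)^2/\tau^2\le C\lambda^{-1}\Lambda D^2\le C\lambda^{-1}\Lambda D^3\tau .
\]
So \eqref{eq:suff} holds with
\[
\omega(y,\tau)=\frac C\lambda\Big(\Lambda\tau+\sum_{i\ge1,\ 2^i\tau\le1}2^{-i}Q(y,2^i\tau)\Big).
\]
By Lemma \ref{lem:mono}(a), Theorem \ref{thm:reif} applies with $M=C\Lambda/\lambda$.
\end{proof}

\subsection{The polynomial bound}
\begin{proposition}\label{prop:poly}
Let $0<\sigma<1$ and $K\ge2$. If $Y\subset B_1$ is $r$-separated and satisfies \eqref{eq:Y}, then $\#Y\le K^{C/\sigma}r^{-k}$.
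\end{proposition}
\begin{proof}
We prove \eqref{eq:suff} with
\[
\omega(y,\tau)=C\Big(\tau+\frac r\tau+\mathbf 1_{\cB_y}(\tau)+\Gamma_y(\tau)+\frac1\sigma\sum_{i\ge1,\ 2^i\tau\le1}2^{-i}\alpha(y,2^i\tau)\Big).
\]
By Lemmas \ref{lem:bad} and \ref{lem:gap}, Theorem \ref{thm:reif} then applies with $M=C\sigma^{-1}\log K$, which proves the proposition.

Fix $x$ and $\tau$. Let $Y_\tau=\{y\in Y:(y,\tau)\text{ is pinched}\}$. If this set is not empty, let $b=\min_{y\in Y_\tau}D(y)$.

\paragraph{Case A: $Y_\tau=\emptyset$, or $\tau e^{-\kappa b^2}<r$.} Let $V$ be any $k$-plane through $x$, so that $\dist(y,V)^2/\tau^2\le D^2$. If $y\notin Y_\tau$, then $\mathbf 1_{\cB_y}(\tau)=1$. If $y\in Y_\tau$, then $D\ge b$, so $1\le(r/\tau)e^{\kappa D^2}$. Either way \eqref{eq:suff} holds.

\paragraph{Case B: $Y_\tau\neq\emptyset$ and $\tau e^{-\kappa b^2}\ge r$.} Among the pinched pairs $(z,\rho)$ with $\rho\ge\tau e^{-\kappa b^2}$, choose one that minimizes $|x-z|+\rho$. Write the minimum as $a\tau$, and take $V=V(z,\rho)$. If $y_0\in Y_\tau$ has $D(y_0)=b$, then $(y_0,\tau)$ is a competitor, so $a\le b$. By Lemma \ref{lem:pinched},
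\begin{equation}\label{eq:crude}
\dist(y,V)\le C(D+a)\tau\qquad\text{for all }y\in Y .
\end{equation}
There are three kinds of points $y$.
\begin{enumerate}
\item \emph{$y\in Y_\tau$.} Here $a\le b\le D$, so $|y-z|+\rho\le2D\tau\le R$ and $R/\rho\le4De^{\kappa D^2}$. If $R\le1/4$, Lemma \ref{lem:pinched} and $\kappa(s+1)\le1/8$ give
\[
\frac{\dist(y,V)^2}{\tau^2}\le\frac C\sigma D^{s+3}e^{D^2/8}\alpha(y,R)\le\frac C\sigma D^{s+4}e^{D^2/8}\,2^{-i}\alpha(y,2^i\tau).
\]
If $R>1/4$, then $16D\tau>1$, and \eqref{eq:crude} gives $\dist(y,V)^2/\tau^2\le CD^3\tau$.

\item \emph{$y\notin Y_\tau$ and $a\le4D$.} By \eqref{eq:crude}, $\dist(y,V)^2/\tau^2\le CD^2\,\mathbf 1_{\cB_y}(\tau)$.

\item \emph{$y\notin Y_\tau$ and $a>4D$.} Then $a>4$ and $|x-y|<a\tau/4$. We check the hypotheses of Lemma \ref{lem:gap}. First, $|y-y_0|+\tau\le|x-y|+b\tau\le2b\tau$, which is (i). Next, a pinched pair $(z',\rho')$ with $|y-z'|+\rho'\le a\tau/2$ satisfies $|x-z'|+\rho'<a\tau$. By minimality $\rho'<\tau e^{-\kappa b^2}$, which is (ii). So \eqref{eq:crude} gives $\dist(y,V)^2/\tau^2\le Ca^2\le C\Gamma_y(\tau)$.
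\end{enumerate}
In each case \eqref{eq:suff} holds.
\end{proof}

\subsection{The sharp bound for isolated singularities}
\begin{proposition}\label{prop:balls}
Let $k=0$ and $0<\sigma<1$, so that $s=1-\sigma$. Let $K=\Lambda/\eta\ge2$. If $Y\subset\cD_{\eta,r}(u)$ is $3r$-separated, then $\#Y\le C(2K)^{1/\sigma}$.
\end{proposition}
\begin{proof}
Let $n=\#Y$, and suppose first that $nr\le1/2$. Start with the disjoint closed balls $\bar B_r(y)$, $y\in Y$. Dilate all of them about their centres by a common factor until two touch. At that moment, repeatedly replace two intersecting balls by one ball that contains both and whose radius is the sum of their radii, until the family is disjoint again. Then resume the dilation. Stop when the sum of the radii is $1/2$.

There are at most $n-1$ mergers. Each ball contains a point of $B_1$ and has diameter at most $1$, so it lies in $B_2$. A merger preserves the sum of the radii and does not decrease the energy in the union. A dilation by a factor $\lambda$ multiplies that sum by $\lambda$ and, by monotonicity, multiplies the energy by at least $\lambda^s$. Hence
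\[
\Lambda\ge(2nr)^{-s}\,n\eta r^s\ge\tfrac12\,\eta\,n^\sigma,
\]
that is, $n\le(2K)^{1/\sigma}$.

Suppose now that $nr>1/2$. If $r>1/2$, then $n\le C$. Otherwise, apply the first part to $\lfloor1/(2r)\rfloor\ge1/(4r)$ points of $Y$ to get $1/r\le4(2K)^{1/\sigma}$. Since the initial balls are disjoint,
\[
n\le Kr^{-s}\le4K(2K)^{s/\sigma}=2(2K)^{1/\sigma}.\qedhere
\]
\end{proof}

\section{Proof of the main theorems}
\subsection{Volume estimate}
We may assume $r\le1/2$. Let $S=\cS^k_{\eta,r}(u)$ if $\sigma\le0$, and $S=\cD_{\eta,r}(u)$ if $\sigma>0$. Let $Y$ be a maximal $3r$-separated subset of $S$. Then $\Vol(B_r(S))\le Cr^m\,\#Y$, and we bound $\#Y$ in each case of Theorem \ref{thm:main}.
\begin{itemize}
\item If $\sigma\le0$, use Lemma \ref{lem:holder} and Proposition \ref{prop:exp}.
\item If $0<\sigma<1$ and $k\ge1$, then \eqref{eq:compare} gives $\vartheta(y,2r)\ge\eta/C$ on $Y$. Use Proposition \ref{prop:poly} with $2r$ and $CK$ in place of $r$ and $K$.
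\item If $0<\sigma<1$ and $k=0$, use Proposition \ref{prop:balls}.
\item If $\sigma\ge1$, then $m-k\le p$. Disjointness gives $\#Y\le Kr^{-s}$, so
\[
\Vol(B_r(S))\le C\min\{1,Kr^p\}\le C(Kr^p)^{(m-k)/p}.
\]
\end{itemize}

\subsection{Rectifiability}
For a finite Borel measure $\nu$ let
\[
\beta_\nu(z,\rho)^2=\inf_V\ \rho^{-k-2}\int_{B_\rho(z)}\dist(y,V)^2\,d\nu(y),
\]
the infimum being over affine $k$-planes. We use the theorem of Azzam and Tolsa \cite[Theorem 1.1]{AT}: if for $\nu$-almost every $z$ the upper $k$-density of $\nu$ is positive and finite and $\int_0^1\beta_\nu(z,\rho)^2\frac{d\rho}\rho<\infty$, then $\nu$ is $k$-rectifiable.

For $\lambda>0$ and $0<\rho_0\le1/2$, consider the relatively closed set
\[
Z=\{y\in B_1:\Phi(y,\rho)\ge\lambda\text{ for all }0<\rho\le\rho_0\}.
\]
If $z\in B_1$ and $\rho\le\rho_0$, the map $u(z+\rho\,\cdot)$ has energy at most $2^s\Lambda$ on $B_2$. Applying Proposition \ref{prop:exp} to it and letting $r\to0$, we get
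\[
\cH^k(Z\cap B_\rho(z))\le C'\rho^k,\qquad C'=C'(m,\Lambda/\lambda).
\]
For $k=0$ this shows that $Z$ is finite. For $k\ge1$, let $\nu$ be the restriction of $\cH^k$ to $Z$. It is finite, so its upper density is positive and finite almost everywhere. By \eqref{eq:plane}, for $z\in Z$ and $\rho\le\rho_0$,
\[
\beta_\nu(z,\rho)^2\le C\lambda^{-1}\rho^{-k}\int_{B_\rho(z)}Q(y,2\rho)\,d\nu(y).
\]
Tonelli's theorem and Lemma \ref{lem:mono}(a) give
\[
\int\!\!\int_0^{\rho_0}\beta_\nu(z,\rho)^2\frac{d\rho}\rho\,d\nu(z)\le\frac{CC'}\lambda\int\!\!\int_0^{\rho_0}Q(y,2\rho)\frac{d\rho}\rho\,d\nu(y)<\infty .
\]
So $Z$ is $k$-rectifiable. By Lemma \ref{lem:holder}, $\cS^k_\eta(u)$ lies in such a set.

Finally, let $\sigma>0$ and $\lim_{\rho\to0}\theta(y,\rho)>0$. Then $\lim_{\rho\to0}\vartheta(y,\rho)>0$ by \eqref{eq:compare}. Since $\rho^{s+2}Q(y,\rho)$ is nondecreasing, Lemma \ref{lem:mono}(a) gives
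\[
Q(y,\rho)\le C\big(\vartheta(y,2\rho)-\vartheta(y,\rho)\big)\to0 .
\]
By Lemma \ref{lem:mono}(b), $y$ belongs to one of the countably many sets $Z$ with $\lambda=\rho_0=1/j$. This completes the proof of Theorem \ref{thm:main}.\qed

\begin{proof}[Proof of Corollary \ref{cor:sing}]
Take $k=m-\fl-1$, so that $\sigma=p-\fl$. By Theorem \ref{thm:eps}, $\cS(u)\cap B_1\subset\cD_{\varepsilon_0,r}(u)$ for every $r\le 1$. For minimizers, $\cD_{\varepsilon_0,r}(u)$ also contains the points of $B_1$ where $|\nabla u|>C(m,\cN,p)/r$. Apply Theorem \ref{thm:main} with $K=2+\Lambda/\varepsilon_0$, and Proposition \ref{prop:balls} for the number of points.
\end{proof}

\subsection{Sharpness}\label{sec:sharp}
In this subsection the constants $c,C>0$ may depend on $m$ and $p$.

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
\textbf{The case $0<\sigma<1$: a row of singularities.} Let $\ell=\fl=m-k-1$. On the cylinder $\R^\ell\times(\R/\Z)$, consider maps $v$ into $\mathbb S^\ell$ that have finite $p$-energy and are odd, meaning $v(-x)=-v(x)$. One such map is $g/|g|$, with $g(y,t)=(y,\sin2\pi t)$. Indeed, its gradient is bounded by $C/|g|$, and $|g|^{-p}$ is integrable near the two zeros of $g$ because $p<\ell+1$, and at infinity because $p>\ell$. By the direct method there is a minimizer $v$ in this class.

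The map $v$ is stationary $p$-harmonic. Odd variations, in the target or in the domain, preserve the class, so the first variation along them vanishes. Along even variations it vanishes because the integrand is odd. We regard $v$ as a periodic map on $\R^{\ell+1}$. It is odd about each point $(0,i)$, $i\in\Z$, so these points are singular.

We claim that
\begin{equation}\label{eq:row}
\int_{B_\rho}|\partial_wv|^p\ge c\,\rho^{\ell+1-p}\qquad\text{for all $\rho>0$ and all unit vectors $w\in\R^{\ell+1}$.}
\end{equation}
For $\rho\le1$, the maps $v(\rho\,\cdot)$ are bounded in $W^{1,p}(B_1)$ by monotonicity. If \eqref{eq:row} failed in this range, a weak limit of them would be odd, sphere-valued, and constant in some direction. Near $0$ it would be a $W^{1,p}$ function of $\ell<p$ variables, hence continuous, which is impossible. For $\rho\ge1$, the ball $B_\rho$ contains at least $c\rho$ disjoint balls $B_{1/2}((0,i))$. So the integral is at least $c\rho\ge c\rho^{\ell+1-p}$.

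Define $u_j(x,z)=v(jx)$ on $\R^{\ell+1}\times\R^k$. Its energy on $B_2$ is at most $Cj^{p-\ell-1}\cdot j=Cj^\sigma$. The $k$-planes $\{(0,i/j)\}\times\R^k$ are singular. Every subspace of dimension $k+1$ contains a unit vector of $\R^{\ell+1}\times\{0\}$. By \eqref{eq:row}, the parts of these planes in $B_1$ therefore lie in $\cS^k_\eta(u_j)$, for some $\eta>0$ independent of $j$. For small $r$ the volume to be estimated is at least $cj\,r^{m-k}$, and $\cH^k(\cS(u_j)\cap B_1)\ge cj$. Choose $j$ comparable to $K^{1/\sigma}$.

\medskip
\textbf{The case $\sigma\le0$: slow decay along a $(k+1)$-plane.} Let $n=m-k-1$, so that $n\ge p$ and $n\ge2$. Write points as $(y,z)\in\R^n\times\R^{k+1}$. For $0<\delta\le1/4$, define a $1$-periodic function $\gamma$ with mean $\delta$ as follows. If $p\le2$, let $\gamma\equiv\delta$. If $p>2$, let $\gamma=\frac12\mathbf 1_{[0,2\delta]}$ on $[0,1)$. In both cases
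\[
\bar\gamma:=\int_0^1\gamma^{p/2}\ge c\,\delta^{\min\{1,p/2\}} .
\]
Let $P$ be the projection onto the directions in $\R^n$ orthogonal to $y$, and $P'$ the projection onto $\R^{k+1}$. With $\gamma$ evaluated at $\log|y|$, set
\[
E_0=|y|^{-p}\exp\Big(\int_0^{\log|y|}\gamma\Big),\qquad W_0=E_0\Big(\frac{p-\gamma}{n-1}P+\frac\gamma{k+1}P'\Big).
\]
Then $E_0$ is comparable to $|y|^{\delta-p}$, and $\tr W_0=pE_0$. Away from $\{y=0\}$,
\[
\dv W_0=-(p-\gamma)E_0\,\frac y{|y|^2}=\nabla E_0 .
\]
The jumps of $\gamma$ do not contribute, because $W_0$ annihilates the radial direction. The identity extends across $\{y=0\}$ in the sense of distributions. Indeed, for a test field $X$ the boundary term on $\{|y|=\varepsilon\}$ is $\int E_0X\cdot y/|y|=O(\varepsilon^{n+\delta-p})$, since $X(0,z)\cdot y$ has mean zero on each sphere.

For a matrix $W\ge0$ put $F_L(W)=(\tr W/p)^{1-p/2}(\tr_LW/p)^{p/2}$, with $F_L(0)=0$. When $W$ comes from a map $u$, this equals $|\nabla_Lu|^p$. Let $(w',w'')$ be a unit vector of $L$. Where $|w'\cdot y|\le|w'||y|/2$, which is a definite fraction of all directions $y/|y|$, we have $\tr_LW_0\ge c\gamma E_0$. Integrating in polar coordinates, for $x\in\{y=0\}$ we get
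\[
\rho^{-s}\int_{B_\rho(x)}F_L(W_0)\ge\frac{c\,\bar\gamma\rho^\delta}{n-p+\delta},\qquad\int_{B_2}E_0\le\frac C{n-p+\delta}.
\]
Take $r=e^{-1/\delta}$, so that $\rho^\delta\ge1/e$ for $\rho\in[r,1]$.

Let $W$ be a mollification of $W_0$ plus a small positive multiple of $I$, and let $E=\tr W/p$. Then $W$ is smooth and positive definite, and $\dv W=\nabla E$. The functions $F_L$ are $1$-homogeneous and equicontinuous on bounded sets. So, if $W$ is close enough to $W_0$ in $L^1(B_2)$, the last two estimates hold for $W$ and $E$, with other constants, for all $\rho\in[r,1]$ and $x\in B_1\cap\{y=0\}$.

Let $\cN$ be a torus containing $B_2$, with a metric equal to $E^{(2-p)/p}W/p$ on $B_2$, and embed it isometrically in some $\R^N$. The inclusion $u:B_2\to\cN$ has energy density $E$ and matrix $W$. Moreover,
\[
p\,\big\langle\dv(|\nabla u|^{p-2}\nabla u),\partial_ju\big\rangle=(\dv W)_j-\partial_jE=0 .
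\]
The vectors $\partial_ju$ span the tangent space of $\cN$, so $u$ is a smooth $p$-harmonic map. We have shown that $B_1\cap\{y=0\}\subset\cS^k_{\eta,r}(u)$ with $\Lambda/\eta\le C/\bar\gamma$. The volume is at least $cr^n=c\,e^{1/\delta}r^{m-k}$. Choose $1/\delta$ comparable to $K^{\max\{1,2/p\}}$.

\medskip
\textbf{The case $\sigma\ge1$.} Let $u$ be the projection of $\R^m$ onto a flat torus. Then $\cS^k_{\eta,r}(u)=B_1$ for $\eta=cr^p$. Choose $r$ comparable to $K^{-1/p}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:min}]
Let $n=\fl+1$ and $\mathbb T=\R^n/\Z^n$. For small $\varepsilon>0$, choose $\phi\in C^\infty(\mathbb T)$ equal to $|x|^2-\varepsilon^2$ on $B_{2\varepsilon}$, positive outside $\bar B_\varepsilon$, and constant outside $B_{3\varepsilon}$. Then
\[
\cN=\{(x,t)\in\mathbb T\times\R:t^2=\phi(x)\}
\]
is a closed manifold whose projection to $\mathbb T$ omits $0$. Define $v:\mathbb T\to\cN$ by $v(x)=(x,\sqrt{\phi(x)})$ outside $B_{3\varepsilon}$, and $v(x)=v(3\varepsilon x/|x|)$ inside. Since $p<n$, its energy is at most $n^{p/2}+C\varepsilon^n$.

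Let $u$ be a minimizer on the cube $\Omega=(-j-\frac12,j+\frac12)^n$ with the boundary values of the periodic map $v$. Extend $u$ by $v$ to a thin collar. Since $p\ge2$, the $\mathbb T$-component of $u$ lifts to a map $w\in W^{1,p}$ with values in $\R^n$ \cite{BZ}. On the connected collar, $w-x$ is an integer-valued Sobolev map, so we may assume it vanishes there. Uniform convexity and comparison with $v$ give
\[
c\int_\Omega|\nabla w-I|^p\le\int_\Omega\big(|\nabla w|^p-n^{p/2}\big)\le C\varepsilon^nj^n .
\]
For large $j$, the ball $B_{j/4}$ thus contains at least $cj^n$ disjoint balls of radius $2n$ on which $\int|\nabla w-I|^p\le C\varepsilon^n$.

Fix $\varepsilon$ small. By Fubini's theorem and Morrey's inequality ($p>n-1$), each of these balls contains a concentric sphere of radius greater than $n$ on which $|w-x-a|<1$ for some $a\in\R^n$. Suppose $u$ were continuous in the ball. Then $w$ would be continuous too, and by degree theory its image would contain a ball of radius $n-1$, hence a point of $\Z^n$. This is impossible, so each of the balls contains a singular point.

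The map $u(j\,\cdot/2)$ has energy at most $Cj^p$ on $B_2\subset\R^n$, and at least $cj^n$ singular points in $B_{1/2}$. Extended as a constant in $m-n$ further variables, it remains minimizing by Fubini's theorem. This proves the proposition, with $\Lambda_j=Cj^p$.
\end{proof}

\end{document}
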